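# On the Complexity and Universality of the Constructible Region of Projected Volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which lists of numbers are the volumes of the coordinate projections of a compact set in $\mathbb R^n$? Tan and Zeng called the set of possible log-volume vectors the constructible region $\Psi_n$. They asked for an algorithm that decides membership in it, and for its geometric structure. The closed convex hull of $\Psi_n$ is known to be a polyhedral cone. We show that the region itself is far more complicated.

Deciding whether a given list of projected volumes can be realized is NEXP-complete, and so is generating a database relation with given projection sizes. Even when all $2^n-1$ volumes are listed, the problem is not in NP. The same holds for recognizing flag $f$-vectors of colored complexes. These results use no complexity assumption.

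We also show that the smallest description of the region by quadratic equations has $2^{\Theta(n^2)}$ variables, and that $2^{\Theta(n^2)}$ boxes are necessary and sufficient to realize its points. Finally, we prove a universality theorem: every closed semialgebraic subset of $[1,2]^k$ is the set of values that $k$ projected volumes can take when some others are fixed.

## 1 Introduction

An *object* is a compact set $T\subseteq\mathbb R^n$. For a nonempty $S\subseteq[n]$, we write $T_S$ for the projection of $T$ onto the coordinates in $S$, and $|T_S|$ for its $|S|$-dimensional volume. Logarithms are to base 2. The *constructible region* is
$$\Psi_n=\Big\{\big(\log|T_S|\big)_{\emptyset\ne S\subseteq[n]}\ \Big|\ T\subseteq \mathbb R^n\text{ is an object with }|T|>0\Big\}.$$
Tan and Zeng [20] posed two questions about it.

1. Can membership in $\Psi_n$ be decided by an algorithm?
2. What does $\Psi_n$ look like as a subset of $\mathbb R^{2^n-1}$?

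The basic constraints on $\Psi_n$ are due to Bollobás and Thomason [5].

**Theorem 1** (Uniform-cover inequalities). *If every element of $S$ lies in exactly $k$ of the sets $A_1,\dots,A_m\subseteq S$, then $|T_S|^k\le\prod_j|T_{A_j}|$ for every object $T$.*

In logarithmic form, these inequalities define a polyhedral cone $\mathcal{BT}_n$. Tan and Zeng conjectured that it is the convex hull of $\Psi_n$. Leader, Ranđelović and Räty [12] proved that it is the closure of the convex hull, and that for $n\ge4$ the closure is needed. They also gave a complete proof that $\Psi_n$ is not convex for $n\ge 4$. The linear inequalities are therefore understood. This leaves open whether some further, nonlinear, conditions describe $\Psi_n$ in a usable way.

### 1.1 Our Results

We work with the volumes rather than their logarithms. Let $V_n$ be the set of vectors $(2^{\pi_S})_S$ with $\pi\in\Psi_n$.

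A *specification* $(\mathcal F,x)$ consists of a family $\mathcal F$ of nonempty subsets of $[n]$ and a number $x_S>0$ for each $S\in\mathcal F$. An object *realizes* it if $|T_S|=x_S$ for all $S\in \mathcal F$. In algorithmic statements, sets are given as 0/1 vectors, the $x_S$ are rationals written in binary, and $n$ is part of the input.

Our first result determines the complexity of the first question.

**Theorem 2** (NEXP-completeness). *Deciding whether a specification is realized by an object is NEXP-complete.*

Listing all $2^n-1$ volumes makes the input exponentially long, and one might expect this to make the problem tractable. It does not.

**Theorem 3** (No short certificates). *There is an $\varepsilon>0$ such that the integer points of $\bigcup_nV_n$ cannot be recognized in nondeterministic time $\ell^{\varepsilon\log\ell}$, where $\ell$ is the input length. In particular, this problem is not in NP.*

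For the second question we need two definitions. Let $\sigma(V_n)$ be the least $s$ such that $V_n$ is a coordinate projection of a subset of $\mathbb R^s$ defined by equations of degree at most two. The number of equations and their real coefficients are unrestricted. Linear programs, semidefinite programs and existential formulas over the reals can all be put in this form with polynomial overhead.

Given a specification and sets $S_1,\dots,S_k\notin\mathcal F$, their *range* is the set of vectors $(|T_{S_1}|,\dots,|T_{S_k}|)$, where $T$ runs over the realizing objects of positive volume. Thus a range is a coordinate projection of an axis-parallel slice of $V_n$.

**Theorem 4** (Size of the region). *There is an $\varepsilon>0$ such that the following hold for all large $n$.*

1. $2^{\varepsilon n^2}\le\sigma(V_n)\le 2^{n^2+2}$.
2. *For some specification in dimension $n$, the range of a single set has at least $2^{2^{\varepsilon n^2}}$ connected components. No range has more than $3^{2^{n^2+2}}$.*
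3. *Every point of $V_n$ is realized by a union of at most $2^{n^2}$ axis-parallel boxes, possibly degenerate. Some points need at least $2^{\varepsilon n^2}$ boxes.*

Hence $V_n$ has no existential description of size polynomial in its dimension $2^n-1$. There is also no restriction on the shapes that occur in it.

**Theorem 5** (Universality). *Every closed semialgebraic set $Z\subseteq[1,2]^k$ is a range. If $Z$ is defined by non-strict polynomial inequalities with rational coefficients, the specification can be taken rational.*

For example, rational values of some projected volumes can force another one to equal any given algebraic number in $[1,2]$.

The upper bounds above come from a short Carathéodory argument. The main work is in the lower bounds, which use two constructions. The first fixes a union of $\beta$ boxes of bounded dimension inside a projection, using only $O(\log\beta)$ additional axes. The second stores one of $K$ symbols in a pair of axes, in such a way that arbitrary relations between symbols become unions of boxes. Together they let $O(n)$ axes carry $2^{\Omega(n^2)}$ unknown bits and test them.

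### 1.2 Two Problems from Databases and Combinatorics

A *relation* $R$ is a finite set of rows with $n$ entries each. Its projection $\Pi_SR$ is the set of restrictions of its rows to the columns in $S$. The *data generation problem with projection constraints* asks for a relation with $|\Pi_SR|=x_S$ for all $S\in\mathcal F$. This problem was the motivation for [20].

A *colored complex* is a simplicial complex whose vertices have colors in $[n]$, with no color repeated in a face. Its *flag $f$-vector* lists, for each $S$, the number of faces with color set $S$. These vectors are also the flag $h$-vectors of completely balanced Cohen–Macaulay complexes [3]. Since [3], a characterization of them in the style of the Kruskal–Katona theorem has been sought.

**Theorem 6** (Relations and complexes).

1. *Deciding whether the data generation problem with projection constraints has a solution is NEXP-complete.*
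2. *For some $\varepsilon>0$, neither the vectors $(|\Pi_SR|)_{\emptyset\neq S\subseteq[n]}$ of relations nor the flag $f$-vectors of colored complexes can be recognized in nondeterministic time $\ell^{\varepsilon\log\ell}$. For flag $f$-vectors, nondeterministic time $\ell^{O(\log\ell)}$ suffices.*

So no characterization of flag $f$-vectors for an unbounded number of colors can be checked in polynomial time, even with the help of a certificate.

### 1.3 Other Related Work

Theorem 1 extends the Loomis–Whitney inequality [14], and a stability version is proved in [9]. Its equality case is used in [5, 12, 20] to force a projection to be a product. For the analogous region of entropy vectors, conditional inequalities are undecidable [13].

Arasu, Kaushik and Li [1] showed that data generation is NEXP-complete for a much richer class of constraints, which may use selections and joins. Our constraints cannot refer to any value in the table.

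Walker [21] studied log-linear inequalities for flag $f$-vectors, and Frohmader [11] settled the case of three colors. Chong [7] gave a general characterization in terms of labelled trees.

The closest precursor of our method is due to Frohmader [10]. He showed that any color-shifted complex can be forced by a flag $f$-vector, using one new color for each maximal box. Proposition 1 builds on this idea. It needs only logarithmically many new axes, works for volumes, tolerates errors, and lets the forced sets constrain unknown ones.

Lemma 1 is the continuous form of color compression [3]. Lemma 2 applies Richter's argument from the moment problem [18] to one axis at a time. Obtaining lower bounds by counting components goes back to Ben-Or [2], and Theorem 5 is in the spirit of Mnëv's theorem [16].

## 2 Systems and Diagrams

In this section we develop the tools used in all the proofs.

### 2.1 Systems

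A *system* on $\mathcal F$ is a family of bounded Borel sets $T^S\subseteq\mathbb R^S$, $S\in\mathcal F$, such that $T^S$ projects into $T^A$ whenever $A\subseteq S$ are both in $\mathcal F$. The projections of an object form a system. A set $D\subseteq(0,\infty)^S$ is a *down-set* if $y\in D$ and $0<y'\le y$ imply $y'\in D$.

**Lemma 1.** *For every system there is a system of down-sets with the same volumes.*

*Proof.* Fix $i\in[n]$. For each $S\ni i$, replace every fiber of $T^S$ in direction $i$ by the interval $(0,\lambda]$, where $\lambda$ is the length of the fiber. By Fubini's theorem, the new sets are Borel and have the same volumes.

Let $A\subseteq S$. If $i\in A$, each fiber of $T^S$ is contained in the corresponding fiber of $T^A$, and so is no longer than it. If $i\notin A$, the projection of $T^S$ to $\mathbb R^A$ can only shrink. Hence we again have a system.

Do this for $i=1,\dots,n$. A set that is closed downward in direction $j\neq i$ stays so, because lowering the $j$th coordinate enlarges the fiber in direction $i$. ∎

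**Lemma 2.** *Let $m=|\mathcal F|$. The following are equivalent for a vector $(x_S)_{S\in\mathcal F}$.*

*(a) Some object has $|T_S|=x_S$ for all $S\in\mathcal F$.*

*(b) Some system has volumes $x_S$.*

*(c) There are numbers $\lambda_{i,k}\ge0$ for $i\in[n]$, $k\in[m]$, and sets $C^S\subseteq[m]^S$, such that $C^S$ projects into $C^A$ for $A\subseteq S$, and*
$$x_S=\sum_{\kappa\in C^S}\ \prod_{i\in S}\lambda_{i,\kappa_i}\qquad(S\in\mathcal F).\tag{1}$$

*If these hold and all $x_S$ are positive, the object in (a) can be taken to have positive volume.*

*Proof.* Clearly (a) implies (b). Assume (b) and fix an axis $i$. For $t\in\mathbb R$, let $v(t)\in\mathbb R^{\mathcal F}$ list the volumes of the sections of the sets $T^S$, $S\ni i$, at height $t$. The other entries of $v(t)$ are zero, and a point has 0-dimensional volume 1.

The function $v$ is bounded and vanishes outside an interval. The mean of a bounded random vector lies in the convex hull of its values; this follows by induction on the dimension, using a supporting hyperplane. By Carathéodory's theorem for cones, therefore,
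$$\int v(t)\,dt=\sum_{k=1}^m\lambda_{i,k}\,v(t_k)$$
for some $t_k$ and some $\lambda_{i,k}\ge 0$.

Take consecutive half-open intervals of lengths $\lambda_{i,1},\dots,\lambda_{i,m}$ on axis $i$. Replace each $T^S$ with $S\ni i$ by the set whose section over the $k$th interval is the old section at $t_k$, and whose other sections are empty. This gives a system with the same volumes. It also preserves any subdivision already made on another axis. After all axes are treated, each $T^S$ is a union of cells of a common grid. Let $C^S$ index its nonempty cells. This proves (c).

Given (c), place the closed cells indexed by $C^S$ in the coordinate subspace of $S$, and let $T$ be the union of all these cells. Consider the projection to $\mathbb R^A$, where $A\in\mathcal F$. Cells with $S\supseteq A$ project into the cells of $C^A$, and all other cells project to null sets. This proves (a).

Finally, suppose all $x_S>0$. After Lemma 1, each $T^S$ contains $(0,\delta]^S$ for some $\delta>0$. If $[n]\notin\mathcal F$, add $T^{[n]}=(0,\delta]^n$ to the system before applying the implication from (b) to (a). ∎

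### 2.2 Diagrams

A *diagram* has a set $I$ of *base axes*, a bound $B\ge1$, and a finite set $\mathcal N$ of *nodes*. Each node $\nu$ has a nonempty *scope* $A_\nu\subseteq I$ and a set of *children*, whose scopes are contained in $A_\nu$. The child relation is acyclic, and every node counts as its own descendant. We require that distinct children of a node have no common descendant.

There are three kinds of nodes.

- A *shape* has no children. It comes with a nonempty finite union $D_\nu$ of boxes of the form $\prod_{i\in A_\nu}(0,a_i]$, where $0<a_i\le B$.
- A *target node* comes with a number $v_\nu>0$, its *target*.
- An *output* comes with no data.

**Definition 1.** A *solution* of a diagram is a family of Borel sets $F_\nu\subseteq(0,B]^{A_\nu}$ such that $F_\nu=D_\nu$ for shapes, $|F_\nu|=v_\nu$ for target nodes, and $F_\nu$ projects into $F_\mu$ for every child $\mu$ of $\nu$.

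A *relaxed solution with error $\theta$* is a family of Borel functions $\varphi_\nu:(0,B]^{A_\nu}\to[0,1]$ such that $\varphi_\nu=\mathbf 1_{D_\nu}$ for shapes, $v_\nu-\theta\le\int\varphi_\nu\le v_\nu$ for target nodes, and, for every node,
$$\varphi_\nu(y)\le\prod_{\mu\text{ child of }\nu}\varphi_\mu(y_{A_\mu}).\tag{2}$$

A childless target node is an unknown set of a given size. A target node with children asserts that their intersection is large. The next proposition expresses all of this by projected volumes.

**Proposition 1** (Simulation). *Consider a diagram whose shapes have scopes of size at most $\alpha$ and consist of $\beta\ge2$ boxes in total. There is an explicit specification $(\mathcal F,x)$ in dimension*
$$n=|I|+|\mathcal N|+2\alpha\lceil\log\beta\rceil,$$
*and a set $S_\nu\notin\mathcal F$ for each output $\nu$, with the following properties.*

*(a) Every solution gives a system with volumes $x_S$ on $\mathcal F$ and volume $|F_\nu|$ on each output set $S_\nu$. If $B$ and the box sides are integers and the $F_\nu$ are unions of unit lattice cubes, then the system consists of unions of unit lattice cubes with coordinates in $(0,B]$.*

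*(b) If an object satisfies $x_S-\eta\le|T_S|\le x_S$ for all $S\in\mathcal F$, then the diagram has a relaxed solution with error $2\beta B^{|I|}\eta$. If $\eta=0$, this relaxed solution has $\int\varphi_\nu=|T_{S_\nu}|$ for every output $\nu$.*

*Proof.* Add one *marker* axis $d_\nu$ for each node, and put
$$S_\nu=A_\nu\cup\{d_\mu\mid\mu\text{ is a descendant of }\nu\}.$$
Then $S_\mu\subseteq S_\nu$ exactly when $\mu$ is a descendant of $\nu$.

Let $k=\lceil\log\beta\rceil$. Add $\alpha$ disjoint groups of $2k$ *tag* axes. Since $\binom{2k}{k}\ge\beta$, we can give each box its own $k$-element subset of each group. If $b$ is a box of the shape $\nu$ and $i$ is the $j$th element of $A_\nu$, let $\tau_{b,i}$ be the subset of the $j$th group given to $b$.

The specification has four types of entries. In the last two, $b=\prod_{i\in A_\nu}(0,a_i]$ runs over all boxes of all shapes $\nu$.

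| Type | Set | Volume |
|---|---|---|
| 1 | each single axis | $B$ for a base axis, $1$ otherwise |
| 2 | $S_\nu$, for $\nu$ not an output | $\lvert D_\nu\rvert$ for a shape, $v_\nu$ for a target node |
| 3 | $\{i\}\cup\tau_{b,i}$, for $i\in A_\nu$ | $a_i$ |
| 4 | $S_\nu\cup\bigcup_{i\in A_\nu}\tau_{b,i}$ | $\prod_i a_i$ |

Distinct $k$-element sets are incomparable. So the only proper inclusions among these sets and the output sets are the following: those of single axes, those among the $S_\nu$, and the inclusions of $S_\nu$ and of the type 3 sets of $b$ in the type 4 set of $b$.

(a) In the base axes, use $(0,B]$ for type 1, $F_\nu$ for $S_\nu$, $(0,a_i]$ for type 3, and $b$ for type 4. In every marker and tag axis, use the factor $(0,1]$. By the list of inclusions, this is a system, and it has the required volumes.

(b) Apply Lemma 1 to the projections of $T$ onto the sets of $\mathcal F$ and the output sets. By the entries of type 1, base coordinates in the resulting down-sets lie in $(0,B]$, and all other coordinates lie in $(0,1]$.

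Let $\psi_\nu(y)$ be the volume of the section of $T^{S_\nu}$ over $y\in(0,B]^{A_\nu}$. It lies in $[0,1]$ and is non-increasing in each coordinate. The children of $\nu$ use disjoint sets of markers. So the section is contained in the product of their sections and $(0,1]$, and the functions $\psi_\nu$ satisfy (2).

Let $b$ be a box of a shape $\nu$. Let $g_i(t)$ be the volume of the section of the type 3 set $T^{\{i\}\cup\tau_{b,i}}$ over $t$. Then $0\le g_i\le1$ and $\int g_i\le a_i$. The sets $\tau_{b,i}$ are disjoint, so the entry of type 4 gives
$$|b|-\eta\le\int\psi_\nu(y)\prod_{i\in A_\nu}g_i(y_i)\,dy.\tag{3}$$
For any non-increasing $\psi\ge0$ on $(0,B]$ we have
$$\int\psi\cdot(g_i-\mathbf 1_{(0,a_i]})\le\psi(a_i)\int(g_i-\mathbf 1_{(0,a_i]})\le0.$$
We may therefore replace the $g_i$ in (3) by $\mathbf 1_{(0,a_i]}$, one at a time. This gives $\int_b(1-\psi_\nu)\le\eta$.

If $\nu$ has $\beta_\nu$ boxes, it follows that $\int_{D_\nu}\psi_\nu\ge|D_\nu|-\beta_\nu\eta$. The entry of type 2 gives $\int\psi_\nu\le|D_\nu|$. Hence the integral of $\psi_\nu$ outside $D_\nu$ is at most $\beta_\nu\eta$.

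Put $\varphi_\nu=\mathbf 1_{D_\nu}$ for shapes. For any other node, let $\varphi_\nu$ be $\psi_\nu$ multiplied by the indicators of all the shapes that descend from $\nu$. Then (2) still holds. Since $\psi_\nu\le\psi_\mu$ for each descendant $\mu$, the multiplication lowers $\int\psi_\nu=|T_{S_\nu}|$ by at most $\beta B^{|I|}\eta$. Both claims in (b) follow. ∎

## 3 Proof of Theorems 2, 3 and 6: Hardness

In this section we reduce tiling problems to clique problems in exponentially large graphs, and those to specifications.

### 3.1 Registers

Shapes are down-sets, so they cannot express arbitrary relations directly. We get around this with a staircase whose corners hold almost all of its area.

Fix integers $K,L\ge2$ and let $\Sigma=\{0,\dots,K-1\}$. Put $s_{-1}=0$ and $s_c=1+L+\dots+L^c$. A *register* is a pair of base axes. For $c\in\Sigma$, define
$$Q_c=(s_{c-1},s_c]\times(s_{K-2-c},s_{K-1-c}],\qquad \widehat Q_c=(0,s_c]\times(0,s_{K-1-c}].$$
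Every $Q_c$ has area $u=L^{K-1}$, and $\widehat Q_c\supseteq Q_c$ has area at most $u(1-1/L)^{-2}$.

For a word $a\in\Sigma^r$, call $Q_a=\prod_jQ_{a_j}$ a *block*. For $R\subseteq\Sigma^r$, define a shape on $r$ registers by
$$D(R)=\bigcup_{a\in R}\ \prod_{j=1}^r\widehat Q_{a_j}.$$
It has two properties.

**B1.** The block $Q_a$ is contained in $D(R)$ if $a\in R$, and is disjoint from $D(R)$ otherwise. Indeed, $Q_c$ meets $\widehat Q_{c'}$ only if $c\le c'$ and $K-1-c\le K-1-c'$, that is, only if $c=c'$.

**B2.** If $L\ge4r$, the part of $D(\Sigma^r)=D(\Sigma)^r$ outside the blocks has volume at most
$$K^ru^r\big((1-1/L)^{-2r}-1\big)\le \frac{4rK^r}{L}\,u^r.$$

**Example 1.** For $K=2$, the shape $D(\Sigma)$ is a unit square with two arms of area $L$. The arms are the two blocks, and the square is the part bounded in B2.

### 3.2 Cliques

A *clique instance* consists of $K$, a length $t$, a positive integer $M\le K^t$, and an automaton with state set $\Sigma$. The automaton has an initial state $z_0$, a set of accepting states, and maps $\gamma_1,\dots,\gamma_t:\Sigma^3\to\Sigma$. On a pair of words $a,b\in\Sigma^t$, it computes $z_j=\gamma_j(z_{j-1},a_j,b_j)$ and accepts if $z_t$ is accepting.

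Let $E$ be the set of accepted pairs, which we assume is nonempty. A *clique* is a set $C\subseteq\Sigma^t$ with $C\times C\subseteq E$. The question is whether there is a clique of size $M$.

Let $R_j\subseteq\Sigma^4$ consist of the tuples $(z,c,c',\gamma_j(z,c,c'))$. For $j=1$, keep only the tuples with $z=z_0$. For $j=t$, keep only those whose last entry is accepting.

The *clique diagram* has $\rho=3t+1$ registers $X_1,\dots,X_t$, $Y_1,\dots,Y_t$, $Z_0,\dots,Z_t$, and bound $B\ge s_{K-1}$. For each $j$ it has an *equality shape* $D(\{(c,c)\mid c\in\Sigma\})$ on $(X_j,Y_j)$, and a *transition shape* $D(R_j)$ on $(Z_{j-1},X_j,Y_j,Z_j)$. It also has four target nodes.

| Node | Scope | Children | Target |
|---|---|---|---|
| $f$ | $X$ | none | $Mu^t$ |
| $g$ | $Y$ | none | $Mu^t$ |
| $\mathrm{eq}$ | $X,Y$ | $f$, $g$, the equality shapes | $Mu^{2t}$ |
| $\mathrm{adj}$ | $X,Y,Z$ | $f$, $g$, the transition shapes | $M^2u^{\rho}$ |

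Here $\alpha=8$ and $\beta\le t(K+K^3)$. So Proposition 1 gives dimension $n=O(t+\log K)$.

**Lemma 3.** *Let $0<\delta\le1/8$, and let $L$ be so large that $\omega:=4\rho K^\rho/L\le\delta/2$.*

*(a) Every clique $C$ of size $M$ gives a solution in which the four target nodes are unions of blocks and $F_f=\bigcup_{a\in C}Q_a$.*

*(b) Given a relaxed solution with error $\delta/2$, let $f(a)$ be the mean of $\varphi_f$ on $Q_a$. Then some clique $C$ satisfies $\sum_{a\in C}f(a)\ge M-7\delta$. In particular, $|C|\ge M$.*

*Proof.* (a) For $f$ and $g$, take the blocks of $C$. For eq, take the blocks $(a,a)$ with $a\in C$. For adj, take the blocks $(a,b,z)$ with $a,b\in C$, where $z$ is the run of the automaton on $(a,b)$.

(b) Define $g(a)$ in the same way as $f(a)$. These numbers lie in $[0,1]$, and
$$\sum_af(a)\le M,\qquad\sum_ag(a)\le M.\tag{4}$$
Every register of eq occurs in one of its shapes, and the same holds for adj. Integrate (2) for these two nodes, using B1 on the blocks and B2 elsewhere. Each pair has a unique run and $u\ge1$, so we get
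$$\sum_af(a)g(a)\ge M-\delta,\qquad\sum_{(a,b)\in E}f(a)g(b)\ge M^2-\delta.\tag{5}$$

Let $C=\{a\mid f(a)g(a)>1/2\}$. If $a,b\in C$, then $f(a)g(b)>1/4$. If $(a,b)\notin E$, the second sum in (5) would be less than $M^2-1/4$, by (4). Hence $C$ is a clique.

Put $e(a)=f(a)(1-g(a))+g(a)(1-f(a))$. By (4) and (5), $\sum_ae(a)\le2\delta$. If $a\notin C$, then one of $f(a),g(a)$ is at most $3/4$, and so $f(a)g(a)\le3e(a)$. Therefore
$$\sum_{a\in C}f(a)\ge\sum_{a\in C}f(a)g(a)\ge M-\delta-6\delta.$$
As $7\delta<1$, we get $|C|\ge M$. ∎

### 3.3 From Systems to Relations

The object built in Lemma 2 has lower-dimensional parts, which are invisible in larger projections. In a relation, every row is visible in every projection. The next lemma absorbs the difference.

**Lemma 4.** *Let $B$ be an integer. Suppose a system on $\mathcal F$ consists of unions of unit lattice cubes with coordinates in $(0,B]$, and has volumes $x_S\ge1$. Put $\Gamma=2^n|\mathcal F|B^n$, and let $\Lambda\ge2\Gamma^n$ be an integer. Then some relation $R$ over $B\Lambda+1$ symbols satisfies*
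$$|\Pi_SR|=x'_S:=\Lambda^{|S|}x_S-\Gamma^{|S|}\Lambda^{|S|-1}\qquad(S\in\mathcal F).$$

*Proof.* Cut each unit cube into cubes of side $1/\Lambda$. Write each small cube of $T^S$ as a row with entries from $[B\Lambda]$ in the columns of $S$, and a symbol $*$ in the other columns. Close this set of rows under replacing entries by $*$, and call the result $R$. The *support* of a row is the set of columns in which it is not $*$.

As long as $R$ is closed in this sense, $|\Pi_SR|$ is the number of rows with support contained in $S$. Because we started from a system, exactly $\Lambda^{|S|}x_S$ rows have support $S$, for each $S\in\mathcal F$. The number of rows with support properly contained in $S$ is at most
$$2^n(B\Lambda)^{|S|-1}\le\Gamma\Lambda^{|S|-1}\le x'_S.\tag{6}$$

Process the sets $S\in\mathcal F$ in order of non-decreasing size. At step $S$, delete rows of support $S$ one at a time until $|\Pi_SR|=x'_S$. With each such row, also delete all rows that agree with it on $S$. This keeps $R$ closed, lowers $|\Pi_SR|$ by one, and does not affect the sets processed earlier. By (6), the step succeeds provided that $|\Pi_SR|\ge x'_S$ when it begins.

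An earlier step $A$ deletes at most $2\Gamma^{|A|}\Lambda^{|A|-1}$ rows of support $A$, by (6) and the definition of $x'_A$. It deletes rows of support $S$ only if $A\subsetneq S$, and then at most $(B\Lambda)^{|S|-|A|}$ for each row of support $A$. So the number of rows of support $S$ lost before step $S$ is at most
$$2|\mathcal F|B^n\,\Gamma^{|S|-1}\Lambda^{|S|-1}\le\Gamma^{|S|}\Lambda^{|S|-1}.$$
At least $x'_S$ of them remain, as required. ∎

**Proposition 2.** *From a clique instance one can compute, in time polynomial in $K$ and $t$, an integer specification $(\mathcal F,x')$ in dimension $n=O(t+\log K)$ with the following properties.*

- *If there is a clique of size $M$, some relation over $2^{\mathrm{poly}(K,t)}$ symbols has $|\Pi_SR|=x'_S$ for all $S\in\mathcal F$.*
- *Otherwise, no object realizes $(\mathcal F,x')$.*

*Proof.* Take $\delta=1/8$, $L=64\rho K^\rho$ and $B=s_{K-1}$. Let $(\mathcal F,x)$ be the specification of the clique diagram. Define $x'$ as in Lemma 4, with $\Lambda=32\beta B^{|I|}\Gamma^n$. All these numbers have polynomially many bits. The volume of a shape is a sum over at most $K^8$ grid cells, so everything is computable in polynomial time.

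A clique of size $M$ gives the relation, by Lemma 3(a), Proposition 1(a) and Lemma 4.

Conversely, suppose an object realizes $x'$, and scale it by $1/\Lambda$. Its volumes become $x_S-\Gamma^{|S|}/\Lambda$. These lie in $[x_S-\eta,x_S]$ for $\eta=1/(32\beta B^{|I|})$. Proposition 1(b) gives a relaxed solution with error $1/16$, and Lemma 3(b) gives a clique of size $M$. ∎

Replacing the rows of a relation by unit cubes gives an object with $|T_S|=|\Pi_SR|$. So Proposition 2 is a reduction to the geometric problem and to the database problem at the same time.

### 3.4 Tilings

We use the following standard result. It is [6, Theorem 6.1.2], combined with the quadratic simulation of Turing machines on one tape.

**Tiling theorem.** *Let $\mathcal L$ be a language accepted in nondeterministic time $\tau(k)\ge k$. There are a finite set $\Theta$, relations $H_1,H_2\subseteq\Theta^2$, a constant $c$, and a polynomial-time map from inputs of length $k$ to words $w\in\Theta^k$, such that the following holds for every $s\ge c\,\tau(k)^2$. The input is in $\mathcal L$ if and only if some map $\chi:\mathbb Z_s\times\mathbb Z_s\to\Theta$ satisfies*
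$$(\chi(i,j),\chi(i+1,j))\in H_1,\qquad(\chi(i,j),\chi(i,j+1))\in H_2$$
*for all $i,j$, and $\chi(i,0)=w_i$ for $0\le i<k$.*

Take $s=(k+2)^q\ge c\,\tau(k)^2$. Write a triple $(i,j,\theta)\in\mathbb Z_s^2\times\Theta$ as a word of length $t=2q+1$, using base $k+2$ with the least significant digit first. Let $E$ consist of the pairs $((i,j,\theta),(i',j',\theta'))$ that satisfy the following conditions.

- If $(i',j')=(i,j)$, then $\theta'=\theta$.
- If $(i',j')=(i+1,j)$, then $(\theta,\theta')\in H_1$.
- If $(i',j')=(i,j+1)$, then $(\theta,\theta')\in H_2$.
- If $j=0$ and $i<k$, then $\theta=w_i$.

An automaton can check these conditions, and reject malformed words, while remembering only the first digit of $i$ and a bounded number of flags and carries. So $K=O(k)$ suffices.

A clique has at most one triple at each position. Hence the cliques of size $M=s^2$ are exactly the graphs of the maps $\chi$ in the tiling theorem. Proposition 2 now reduces $\mathcal L$ to specifications in dimension $O(q+\log k)$, in time polynomial in $k$ and $q$.

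*Proof of Theorem 2 and Theorem 6(1).* If $\mathcal L\in\mathrm{NEXP}$, we can take $q$ polynomial in $k$. So both problems are NEXP-hard.

To verify a specification, guess the sets $C^S$ of Lemma 2, which have exponential size. It remains to decide whether (1) has a nonnegative solution. Renegar [17] showed that a system of $r$ polynomial conditions of degree at most $d\geq 2$ in $p$ real variables can be decided in time polynomial in $(rd)^p$ and the bit length of the coefficients. Here $r$, $d$ and $p=nm$ are polynomial in the input length, so the time is exponential.

If a suitable relation exists, keep one row for each element of each $\Pi_SR$, $S\in\mathcal F$. This leaves a solution with at most $\sum_Sx_S$ rows, which can be guessed and checked in exponential time. ∎

*Proof of Theorem 3 and Theorem 6(2).* By the nondeterministic time hierarchy theorem [19], some language $\mathcal L$ is accepted in nondeterministic time $2^{\lceil\log k\rceil^2}$ but not in nondeterministic time $2^{(\log k)^2/2}$. For this language we can take $q=O(\log k)$. The reduction then runs in polynomial time and gives $n=O(\log k)$.

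Let $\mathcal X$ be any of the three sets of vectors in the two theorems. To decide an input of $\mathcal L$, compute $(\mathcal F,x')$. For each nonempty $S\notin\mathcal F$, guess a positive integer of at most $\lceil n\log(B\Lambda+1)\rceil+1$ bits. Then test whether the complete vector is in $\mathcal X$. Since $2^n$ is polynomial in $k$, this vector has length $\ell\le k^{C}$ for a constant $C$.

If the input is in $\mathcal L$, the projection sizes of the relation $R$ from Proposition 2 are a possible guess. This vector lies in all three sets, because $R$ gives a union of unit cubes, and the restrictions of its rows form a colored complex.

If the input is not in $\mathcal L$, no guess succeeds. Indeed, relations and colored complexes both give systems of unit cubes, so by Lemma 2 every positive vector in $\mathcal X$ is realized by an object.

Thus a recognizer for $\mathcal X$ with time $\ell^{\varepsilon\log\ell}$ would accept $\mathcal L$ in nondeterministic time $k^{O(1)}+2^{\varepsilon C^2(\log k)^2}$. This is impossible for $\varepsilon=1/(4C^2)$.

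For the upper bound on flag $f$-vectors, repeat the proof of Lemma 2 for the system of unit cubes of a complex. Replace Carathéodory's theorem by the following result [8]: a nonnegative integer combination $b$ of nonnegative integer vectors is such a combination of at most $\sum_S\log(b_S+1)$ of them. This sum is at most $\ell$. We obtain (1) with integers $\lambda_{i,k}$ and at most $\ell$ intervals on each axis. Conversely, any such data define a colored complex. Since $2^n-1\le\ell$, the data can be guessed and checked in time $\ell^{O(n)}=\ell^{O(\log\ell)}$. ∎

## 4 Proof of Theorem 4: The Size of the Region

We use Milnor's bound [15]: a subset of $\mathbb R^s$ defined by any number of equations of degree at most $d$ has at most $d(2d-1)^{s-1}$ connected components. Fixing coordinates adds only linear equations, and projecting does not increase the number of components. Therefore
$$\text{every range in dimension }n\text{ has at most }3^{\sigma(V_n)}\text{ components.}\tag{7}$$

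### 4.1 Upper Bounds

Apply Lemma 2 to the family of all $m=2^n-1$ sets. There are $(m+1)^n-1<2^{n^2}$ cells $(S,\kappa)$, which proves the upper bound on the number of boxes.

For each cell, introduce a variable $c_{S,\kappa}$ with $c_{S,\kappa}^2=c_{S,\kappa}$, which records whether $\kappa\in C^S$. The projection conditions become $c_{S,\kappa}(1-c_{A,\kappa|_A})=0$. Introduce also a variable for the product $\prod_{i\in S}\lambda_{i,\kappa_i}$, defined by one multiplication from a smaller cell. Then (1) is quadratic.

Finally, write each $\lambda_{i,k}$ as a square, and express $x_S\ne0$ as $x_Sz_S=1$. This gives
$$\sigma(V_n)\le2^{n^2+1}+(2n+2)2^n\le2^{n^2+2}\qquad(n\ge2).$$
The upper bound on components follows from (7).

### 4.2 A Range with Many Components

Let $q\ge2$, $K=2^q$, $t=q+1$ and $M=K^q=2^{q^2}$. Regard a word $a\in\Sigma^t$ as a pair $(p,c)$, where $p\in\{0,\dots,M-1\}$ has base-$K$ digits $a_1,\dots,a_q$, and $c=a_t$.

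Let $E$ consist of the pairs $((p,c),(p',c'))$ such that $c,c'\in\{0,1\}$, and $c=c'$ whenever $p=p'$. Four states suffice to recognize $E$. Every clique has size at most $M$, and those of size $M$ are the graphs of the functions $\{0,\dots,M-1\}\to\{0,1\}$.

Define weights
$$w_j(c)=2^{cK^{j-1}}\quad(j\le q),\qquad w_t(c)=1+\min(c,1),\qquad w(a)=\prod_{j=1}^tw_j(a_j).$$
Then $1\le w(a)\le2^M$, and $w(p,c)=2^p(1+c)$ for $c\in\{0,1\}$. As $C$ runs over the cliques of size $M$, the sum $w(C)=\sum_{a\in C}w(a)$ runs over $2^M$ consecutive integers.

Put $\delta=2^{-M}/100$. Choose $L$ so that $\omega\le\delta2^{-M}$, and let $B=\max(s_{K-1},2^M)$. Extend the clique diagram by base axes $U_j,U'_j$ for $j\le t$, and by the shapes
$$W_j=\bigcup_{c\in\Sigma}\widehat Q_c\times(0,w_j(c)]\ \text{ on }(X_j,U_j),\qquad W'_j=\bigcup_{c\in\Sigma}\widehat Q_c\times(0,1/w_j(c)]\ \text{ on }(X_j,U'_j).$$
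By B1, their fibers over $Q_c$ have lengths exactly $w_j(c)$ and $1/w_j(c)$. Add two more nodes:

- an output $h$ with scope $X,U$ and children $f,W_1,\dots,W_t$;
- a node $h'$ with scope $X,U,U'$, children $h,W'_1,\dots,W'_t$, and target $Mu^t$.

Proposition 1 turns this diagram into a specification in dimension $O(q)$.

**Lemma 5.** *For every clique $C$ of size $M$, the range of $S_h$ contains $u^tw(C)$. For every realizing object, $|T_{S_h}|/u^t$ is within $1/4$ of an integer.*

*Proof.* Given $C$, extend the solution of Lemma 3(a) by taking $F_h$ and $F_{h'}$ as large as their children allow. Their volumes are $u^tw(C)$ and $Mu^t$. The first claim follows from Proposition 1(a) and Lemma 2.

A realizing object gives a relaxed solution with error 0 and $\int\varphi_h=|T_{S_h}|$. Let $h(a)$ be the integral of $\varphi_h$ over the points whose $X$-coordinates lie in $Q_a$, divided by $u^tw(a)$. By (2), $0\le h(a)\le f(a)$.

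By B2, the points whose $X$-coordinates lie outside the blocks contribute at most $\omega2^Mu^t\le\delta u^t$ to each of $\int\varphi_h$ and $\int\varphi_{h'}$. Over $Q_a$, the shapes $W'_j$ cancel the weight $w(a)$. Therefore
$$\sum_ah(a)\ge M-\delta,\qquad\Big|\,\frac{|T_{S_h}|}{u^t}-\sum_ah(a)w(a)\Big|\le\delta.$$
With (4), the first inequality gives $\sum_a(f(a)-h(a))\le\delta$.

Let $C$ be the clique from Lemma 3(b). It has size exactly $M$, and
$$\sum_{a\in C}(1-h(a))\le8\delta,\qquad\sum_{a\notin C}h(a)\le7\delta.$$
Hence $|T_{S_h}|/u^t$ differs from $w(C)$ by at most $15\delta2^M+\delta<1/4$. ∎

### 4.3 Lower Bounds

For large $n$, choose $q=\Omega(n)$ so that the specification above uses at most $n$ axes. Unused axes do not change its range. By Lemma 5, the range has at least $2^M$ components, where $M=2^{q^2}=2^{\Omega(n^2)}$. This proves part 2. By (7), $\sigma(V_n)\ge M/\log3$, which proves part 1.

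For part 3, suppose every point of $V_n$ is realized by a union of $b$ boxes. There are at most $(2b)^{2bn}$ ways to order their endpoints on all the axes. Fix an order, and write the gaps between consecutive endpoints as squares. Each projected volume is then a polynomial of degree at most $2n$ in at most $2bn$ variables.

The parameters that realize our specification form an algebraic set with at most $(4n)^{2bn}$ components, by Milnor's bound. On each component $|T_{S_h}|$ is continuous, so by Lemma 5 it takes at most one of the values $u^tw(C)$. All $2^M$ of these values must occur. Thus $(8bn)^{2bn}\ge2^M$, which gives $b\ge2^{\Omega(n^2)}$. This completes the proof of Theorem 4. ∎

## 5 Proof of Theorem 5: Universality

We first bring $Z$ into a normal form. A closed semialgebraic set is a finite union of sets defined by non-strict polynomial inequalities [4, Theorem 2.7.2]. So we can write
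$$Z-(1,\dots,1)=\bigcup_j\{\xi\in[0,1]^k\mid p_{j,l}(\xi)\ge0\text{ for all }l\}.$$
Introduce variables $y_j\in[0,1]$, and replace the union by the conditions $\sum_jy_j\ge1$ and $y_jp_{j,l}\ge0$. Introduce equal copies of variables to make all polynomials multilinear. For each $j\le k$, introduce also a variable $\xi_{k+j}\in[0,1]$ with
$$(1+\xi_j)(1+\xi_{k+j})=2.\tag{8}$$
This places no restriction on $\xi_j\in[0,1]$.

Write each equation as two inequalities. Then $Z-(1,\dots,1)$ is the projection to the first $k$ coordinates of a set
$$\Xi=\{\xi\in[0,1]^r\mid P(\xi)\ge0\text{ for all }P\in\mathcal P\},$$
where $\mathcal P$ is a finite set of multilinear polynomials and (8) holds on $\Xi$. After scaling, we may assume $|P|\le1$ on $\{0,1\}^r$.

We now build a diagram with $B=3$.

**Variables.** For each $j\le r$, take two base axes. In their plane, consider the unit squares
$$O=(0,1]^2,\qquad N_1=(0,1]\times(1,2],\qquad N_0=(1,2]\times(0,1].$$
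Add a node $f_j$ with target 2, whose only child is the shape $O\cup N_0\cup N_1$. Add a node with target 1, whose children are $f_j$ and the shape $O$.

In a relaxed solution with error 0, these nodes force $\varphi_{f_j}=1$ almost everywhere on $O$. Put $\xi_j=\int_{N_1}\varphi_{f_j}\in[0,1]$. Then $\int_{N_0}\varphi_{f_j}=1-\xi_j$.

**Inequalities.** The product of the $r$ shapes $O\cup N_0\cup N_1$ consists of $3^r$ unit cells. Its maximal cells are $\prod_jN_{c_j}$, for $c\in\{0,1\}^r$. Take one further base axis. For $P\in\mathcal P$, let $D_P$ have height $2+P(c)$ over the maximal cell $c$, and height 3 over every other cell. Since $1\le2+P(c)\le3$, this is a down-set and a valid shape.

Add a node with children $f_1,\dots,f_r,D_P$ and target $3\cdot2^r-1$. The function $\prod_j\varphi_{f_j}$ has total mass $2^r$, of which the maximal cells carry 1. So the integral of the right side of (2) for this node is
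$$3(2^r-1)+\sum_{c\in\{0,1\}^r}(2+P(c))\prod_{j:\,c_j=1}\xi_j\prod_{j:\,c_j=0}(1-\xi_j)=3\cdot2^r-1+P(\xi),\tag{9}$$
where the equality uses multilinearity. Thus the node forces $P(\xi)\ge0$, and so $\xi\in\Xi$.

**Outputs.** For $j\le k$, add an output $h_j$ whose children are $f_j$ and the shape $O\cup N_1$ in the $j$th plane. Then $\int\varphi_{h_j}\le1+\xi_j$.

Add a node with target 2, whose children are $h_j$, $f_{k+j}$, and the shape $O\cup N_1$ in the $(k+j)$th plane. It forces
$$2\le(1+\xi_{k+j})\int\varphi_{h_j}.$$
By (8), we conclude that $\int\varphi_{h_j}=1+\xi_j$.

In this diagram, the scope of each node with children is the union of their scopes. By Proposition 1(b), the range of $S_{h_1},\dots,S_{h_k}$ is contained in $Z$.

Conversely, let $\xi\in\Xi$. Let $F_{f_j}$ consist of $O$, a part of $N_1$ of area $\xi_j$, and a part of $N_0$ of area $1-\xi_j$. Take all the remaining sets as large as their children allow. By (9), the set of each inequality node has at least its target volume, so we can shrink it to the target. All other targets are met exactly, and $|F_{h_j}|=1+\xi_j$. By Proposition 1(a) and Lemma 2, the point $(1+\xi_1,\dots,1+\xi_k)$ is in the range.

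Hence the range equals $Z$. If the initial inequalities have rational coefficients, then every number in the construction is rational. ∎

## 6 Final Remarks

The yes-instances of Proposition 2 are realized by unions of unit cubes, and the no-instances by no compact set at all. So the hardness in Theorems 2 and 3 holds for every class of objects between these two. This includes compact sets that are the closure of their interior.

The proof of [12, Lemma 12] shows that a vector is constructible if it satisfies the uniform-cover inequalities with enough slack, depending only on $n$. All the complexity found here therefore lies within bounded distance of the boundary of $\mathcal{BT}_n$. Our reductions use exponentially small relative differences between volumes. We do not know the complexity of realizing a specification up to a constant factor in each volume.

Finally, our lower bounds concern growing $n$. They do not exclude a short description in a small dimension, and it would be interesting to find one for $\Psi_4$.
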